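\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\nor}{nor}

\title{Recognizing circle and circular trapezoid graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A circle trapezoid is the convex hull of two arcs of a circle, and
  a circular trapezoid is a trapezoid drawn between two concentric
  circles.  We show that recognizing the intersection graphs of
  either kind of figure is NP-complete.  For the first kind we prove
  more: it is NP-hard to distinguish graphs that can be represented
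  both by circle trapezoids and by inscribed triangles from graphs
  that cannot be represented by inscribed polygons at all.  It
  follows that the intersection graphs of convex hulls of \(a\) arcs
  and \(b\) points, which can be recognized in polynomial time when
  \(2a+b\le 2\), are NP-complete to recognize in every other case.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Circle graphs, circular-arc graphs and trapezoid graphs share a
convenient feature: a geometric representation can be recovered from
the graph in polynomial time \cite{Sp94,Tu,MS}.  So an algorithm that
works on chords, arcs or trapezoids is also an algorithm on graphs.
We ask whether this remains true for two classes that were introduced
in the 1990s to extend such algorithms.

Fix a circle \(C\).  An \emph{arc} is a closed, connected, nonempty,
proper subset of \(C\); a single point counts as an arc.  A
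\emph{model} of a graph \(G\) assigns to each vertex \(v\) a nonempty
finite union of arcs \(S_v\), in such a way that distinct vertices
\(u,v\) are adjacent exactly when the convex hulls \(\conv S_u\) and
\(\conv S_v\) meet.  For \(a+b\ge1\), let \(\CC(a,b)\) be the class of
graphs with a model in which every \(S_v\) is a union of at most
\(a\) arcs and at most \(b\) further points.  Thus \(\CC(1,0)\)
consists of the circular-arc graphs, \(\CC(0,2)\) of the circle
graphs, and \(\CC(0,3)\) of the intersection graphs of inscribed
triangles.

The members of \(\CC(2,0)\) are the \emph{circle trapezoid graphs} of
Felsner, M\"uller and Wernisch \cite{FMW}.  They include the three
classes we started with, and the first question is:

\begin{problem}\label{pr:circle}
  Given a graph, is it a circle trapezoid graph?
\end{problem}

The same can be asked for any number of arcs and points.  The members
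of \(\CC(k,0)\) are Gavril's \emph{circle \(k\)-gon graphs} \cite{Ga}.

\begin{problem}\label{pr:ab}
  Fix \(a\) and \(b\).  Given a graph, is it in \(\CC(a,b)\)?
\end{problem}

Trapezoids can be put on a circle in a second way, by closing up the
two parallel lines that carry them into two concentric circles.  This
gives the \emph{circular trapezoid graphs} of Kratsch, Kloks and
M\"uller \cite{KKM}; the precise definition is in
Section~\ref{sec:cylinder}.

\begin{problem}\label{pr:circular}
  Given a graph, is it a circular trapezoid graph?
\end{problem}

To our knowledge, the complexity of Problems \ref{pr:circle} and
\ref{pr:circular} has been open since the two classes were defined
(see \cite{Li} for a comparison of the classes).  We settle all three
problems.  The main result is the following.

\begin{teo}\label{main}
  From a Boolean circuit one can construct, in polynomial time, a
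  graph \(G\) such that:
  \begin{itemize}
  \item[i)] if the circuit is satisfiable, then
    \(G\in\CC(1,1)\cap\CC(0,3)\);
  \item[ii)] if the circuit is not satisfiable, then \(G\) has no
    model.
  \end{itemize}
\end{teo}

The graph is built in Section \ref{sec:ladders} and analyzed in
Section \ref{sec:when}.  In Section \ref{sec:hard} we complete the
proof and deduce that Problem \ref{pr:ab} is NP-complete whenever
\(2a+b\ge3\), which includes Problem \ref{pr:circle}.  The remaining
cases are the classical polynomial ones.  A separate argument there
shows that Problem \ref{pr:circle} is NP-complete even for split
graphs.

Problem \ref{pr:circular} is treated in Section \ref{sec:cylinder} by
way of the dimension of partial orders.  It is NP-complete even for
graphs that are covered by two cliques.

\section{Connections with polygon-circle graphs}
\label{sec:pc}

The intersection graphs of convex polygons inscribed in \(C\) are
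called \emph{polygon-circle graphs}.  Kratochv\'{\i}l and Pergel
\cite{KP} proved that recognizing \(\CC(0,b)\) is NP-complete for each
\(b\ge3\).  Pergel \cite{Pe} then proved that recognizing
polygon-circle graphs is NP-complete, and that every class between
them and the interval filament graphs is NP-hard to recognize.  A
theorem of the same type, for the classes between outer-1-string and
outer-string graphs, was recently obtained by Anti\'c, Jel\'{\i}nek,
Kratochv\'{\i}l and Stumpf \cite{AJKS}.

The results of \cite{KP,Pe} are the closest to ours, and they leave
Problem \ref{pr:circle} untouched.  A polygon can use a new corner to
reach a point of \(C\), while a figure that reaches it by stretching
an arc covers everything on the way.  Theorem \ref{main} contains the
hardness of \(\CC(0,b)\), \(b\geq3\), and of polygon-circle graphs,
and extends it to all classes in between.  It says nothing about the
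larger classes in \cite{Pe,AJKS}.

Recognition matters because the algorithms for circle trapezoid
graphs in \cite{FMW}, as well as the recent near-linear algorithm for
maximum weight clique \cite{KM}, work on a model.  By
Theorem~\ref{main}, there is no polynomial algorithm that supplies
such a model, unless \(\mathrm{P}=\mathrm{NP}\).

We will use three evident facts without mention.  Sets contained in
disjoint arcs have disjoint convex hulls; chords with alternating
ends cross; and a point of \(C\) lies in \(\conv S_v\) only if it lies
in \(S_v\).  The next three lemmas are standard.  The first shows that
nothing is changed by our allowing degenerate figures.

\begin{lem}\label{degenerate}
  A graph has a model if and only if it is a polygon-circle graph.
  A graph in \(\CC(k,0)\) has a model in which each set consists of
  exactly \(k\) disjoint arcs of positive length.
\end{lem}
\begin{proof}
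  Take a model \((S_v)\).  For each edge \(uv\), choose finite subsets
  of \(S_u\) and \(S_v\) whose hulls meet.  Let \(T_v\subseteq S_v\) be
  a nonempty finite set containing all the points chosen for \(v\).
  Disjoint hulls are at positive distance.  So we still have a model
  if each \(S_v\) is replaced by any finite union of arcs that contains
  \(T_v\) and lies in a small neighborhood of \(S_v\).  Taking \(T_v\)
  gives polygons.  For the second claim, enlarge all arcs slightly,
  and then remove short open intervals missing \(T_v\) until there are
  exactly \(k\) arcs.
\end{proof}

Given a model and a set \(U\) of vertices, write
\(S_U=\bigcup_{v\in U}S_v\).  We call \(U\) \emph{connected} if it is
nonempty and induces a connected subgraph.

\begin{lem}\label{separate}
  If \(U\) and \(U'\) are disjoint connected sets with no edge between
  them, then in every model \(S_U\) and \(S_{U'}\) lie in disjoint
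  arcs.
\end{lem}
\begin{proof}
  The sets \(\bigcup_{v\in U}\conv S_v\) and
  \(\bigcup_{v\in U'}\conv S_v\) are disjoint and path connected.  Two
  paths in the disk with alternating ends on \(C\) must meet, so no two
  points of \(S_U\) alternate with two points of \(S_{U'}\).  Hence
  \(S_{U'}\) lies in one component of \(C\setminus S_U\), and, being
  compact, in an arc inside that component.  The complement of the
  component is an arc containing \(S_U\).
\end{proof}

\begin{lem}\label{disjoint}
  Let \(F_1,\dots,F_N\) be nonempty closed subsets of \(C\), each
  contained in an arc that misses all the others.  Then they lie in
  pairwise disjoint arcs.
\end{lem}
\begin{proof}
  Shrink the arc containing \(F_i\) until its ends are in \(F_i\).  If
  two arcs meet, one contains an end of the other, and that is now
  impossible.
\end{proof}

\section{Ladders}
\label{sec:ladders}

By Lemma \ref{separate}, two connected sets with no edge between them
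are separated by a chord, and they can occupy its two sides in two
ways.  This choice will carry a truth value.  Encoding truth values as
orientations of pairs, synchronized by local forcing, is a familiar
device; see for instance \cite[Sec.~6]{FGM}.  What has to be found
here is a logic gate whose figures can all be drawn with one arc and
one point.

For \(x,y\in\{0,1\}\), let \(\nor(x,y)\) be \(1\) if \(x=y=0\), and
\(0\) otherwise.  Let \(\Phi\) be a system of \(r\ge1\) equations of
the form \(z=\nor(x,y)\) in Boolean variables.  A variable may occur
more than once in an equation.  We now define a graph \(G(\Phi)\).

Put \(N=4r\), and call the residues modulo \(N\) \emph{windows}.
Each equation \(z=\nor(x,y)\) gets four consecutive windows of its
own: a \emph{gate window} \(g\), followed by three \emph{variable
windows} \(g+1\), \(g+2\), \(g+3\), labeled \(x\), \(z\), \(y\), in
this order.

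Start with a cycle \(p_1c_1p_2c_2\cdots p_Nc_N\).  For each window
\(i\), add a vertex \(q_i\) adjacent to \(p_i\), and two vertices
\(t_i,\bar t_i\) adjacent to \(q_i\).  These two are the
\emph{tokens} of the window.

All other vertices belong to \emph{ladders}.  A ladder \(e\) consists
of two \emph{rails} \(e^+\) and \(e^-\), with no edge between them.
There are two kinds.
\begin{itemize}
\item A \emph{short} ladder has one window \(i\).  Each rail is a
  single vertex, adjacent to \(q_i\).
\item A \emph{long} ladder has two distinct windows \(i,j\).  Each
  rail consists of two adjacent vertices, one for \(i\) and one for
  \(j\).  All four vertices are adjacent to \(p_i,q_i,p_j,q_j\).
\end{itemize}
To \emph{tie} a rail to a token of window \(i\) is to join that token
to the vertex of the rail for \(i\).  A ladder \(e\) is
\emph{positive} at a variable window \(i\) if \(e^+\) is tied to
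\(t_i\) and \(e^-\) to \(\bar t_i\).  It is \emph{negative} there if
\(e^+\) is tied to \(\bar t_i\) and \(e^-\) to \(t_i\).  The ladders
and ties of \(G(\Phi)\) are as follows.
\begin{enumerate}
\item For each variable, list the windows labeled by it.  Join each
  window in the list to the next one by a long ladder, positive at the
  former and negative at the latter.
\item For each gate window \(g\), take four long ladders with \(g\) as
  one of their windows:
  \[
  \begin{array}{c|c|c|c}
    \text{ladder}&\text{other window}&\text{sign there}
      &\text{tie at }g\\ \hline
    e_1&g+1&\text{negative}&e_1^+\text{ to }t_g\\
    e_2&g+2&\text{positive}&e_2^+\text{ to }t_g\\
    e_3&g+2&\text{negative}&e_3^+\text{ to }\bar t_g\\
    e_4&g+3&\text{positive}&e_4^+\text{ to }\bar t_g
  \end{array}
  \]
  The rails \(e_k^-\) are not tied at \(g\).
\item For each gate window \(g\), take a short ladder \(e_0\) at
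  \(g\), with \(e_0^+\) tied to \(t_g\) and \(e_0^-\) tied to
  \(\bar t_g\).
\end{enumerate}

Say that two distinct ladders \emph{cross} if they have a window in
common, or if both are long and their four windows alternate in the
cyclic order.  Whenever two ladders cross, join every vertex of one to
every vertex of the other.  There are no further edges.  The graph
\(G(\Phi)\) has at most \(50r\) vertices.

The same bookkeeping of sides will be needed in both directions of the
reduction, so we do it once.  A \emph{layout} consists of:
\begin{itemize}
\item disjoint arcs \(A_1,\dots,A_N\), in clockwise order;
\item a point of \(A_i\) for each token of window \(i\);
\item for each long ladder \(e\), with windows \(i\) and \(j\), a
  chord \(\gamma_e\) with one end interior to \(A_i\) and the other
  interior to \(A_j\), called the \emph{gap} of \(e\).
\end{itemize}
We require that all token points and ends of gaps be distinct, and
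that in each variable window all ends of gaps lie between the two
tokens.  Inside \(A_i\), ``before'' and ``after'' refer to the
clockwise order.

In a layout, a variable window \(i\) has \emph{value} \(1\) if \(t_i\)
is before \(\bar t_i\), and value \(0\) otherwise.  For a gate window
\(g\) and \(1\le k\le4\), let \(s_k\) be the end of \(\gamma_{e_k}\) in
\(A_g\).  Put \(\alpha_k=1\) if the token of \(g\) tied to \(e_k^+\) is
before \(s_k\), and \(\alpha_k=0\) otherwise.  Finally, a long ladder
is \emph{straight} if its two rails can be assigned to the two sides
of its gap so that every token tied to a rail lies on the side of that
rail.

\begin{lem}\label{straight}
  All long ladders of a layout are straight if and only if windows
  with the same label have the same value and, denoting that value by
  the label itself,
  \begin{equation}\label{eq:alpha}
    (\alpha_1,\alpha_2,\alpha_3,\alpha_4)=(x,\;1-z,\;z,\;1-y)
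  \end{equation}
  at the gate window of each equation \(z=\nor(x,y)\).
\end{lem}
\begin{proof}
  Let \(e\) have windows \(i,j\).  Call a side of \(\gamma_e\)
  \emph{early} at \(i\) if it contains the part of \(A_i\) before the
  end of \(\gamma_e\).  Each side is early at exactly one of \(i,j\).
  The ties at each window prescribe whether the side of \(e^+\) is to
  be early there.  So \(e\) is straight if and only if exactly one of
  its two windows prescribes ``early''.

  A variable window where \(e\) is positive does so when its value is
  \(1\), and one where \(e\) is negative does so when its value is
  \(0\).  A gate window does so for \(e_k\) when \(\alpha_k=1\).  Hence
  a ladder of item 1 is straight exactly when its windows have equal
  values.  Likewise, \(e_k\) is straight exactly when \(\alpha_k\)
  equals the value of its variable window, if it is negative there, or
  the complementary value, if it is positive there.
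\end{proof}

\section{When \(G(\Phi)\) has a model}
\label{sec:when}

\begin{teo}\label{equiv}
  The following are equivalent:
  \begin{itemize}
  \item[i)] \(\Phi\) has a solution.
  \item[ii)] \(G(\Phi)\in\CC(1,1)\cap\CC(0,3)\).
  \item[iii)] \(G(\Phi)\) has a model.
  \end{itemize}
\end{teo}
\begin{proof}
  (\textit{i}) implies (\textit{ii}): Fix a solution.  We first
  produce a layout.  Take disjoint arcs \(A_1,\dots,A_N\) of positive
  length, in clockwise order.  If \(m=m_i\) long ladders have \(i\) as
  a window, parametrize \(A_i\) clockwise by \([-2,m+3]\).  Put the
  ends of their gaps at \(1,\dots,m\), in the order in which their
  other windows occur in the sequence \(i+1,i+2,\dots,i-1\).  Ladders
  with the same two windows are ordered by one fixed numbering of all
  ladders, in which each \(e_2\) precedes the corresponding \(e_3\).
  In a gate window we then have \(m=4\) and \(s_k=k\).  We give the
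  short ladder there a gap as well, namely the chord from \(0\) to
  \(5\).

  Crossing ladders now have crossing gaps.  This is clear if one of
  them is short, or if their windows alternate.  If two long ladders
  share a window, then their ends in it and their other ends occur in
  the same clockwise order, so the four ends alternate.

  In a variable window, put the tokens at \(-\frac12\) and
  \(m+\frac32\), in the order that gives the window the value of its
  label.  In a gate window, use the following table, whose rows are
  the four solutions of \(z=\nor(x,y)\).
  \[
  \begin{array}{ccc|cc|c}
    x&y&z&t_g&\bar t_g&(\alpha_1,\alpha_2,\alpha_3,\alpha_4)\\ \hline
    1&0&0&-1/2&7/2&(1,1,0,1)\\
    1&1&0&-1/2&9/2&(1,1,0,0)\\
    0&1&0&3/2&11/2&(0,1,0,0)\\
    0&0&1&11/2&1/2&(0,0,1,1)
  \end{array}
  \]
  Inspection of the four rows gives:

  \medskip
  \textsc{Fact 1:} \emph{Equation \eqref{eq:alpha} holds.  Exactly one
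    token lies between \(0\) and \(5\).  The smallest interval
    containing \(t_g,1,2\) misses \(\bar t_g\), and the smallest
    interval containing \(\bar t_g,3,4\) misses \(t_g\).}
  \medskip

  So the two rails of every ladder can be assigned to the two sides of
  its gap, with every token on the side of the rail it is tied to.
  For long ladders this is Lemma \ref{straight}, and for short ones it
  is the second assertion of Fact 1.  The \emph{spine} of a rail
  consists of the two points of \(C\), on the side of that rail, whose
  parameters differ by \(\frac14\) from those of the ends of the gap.

  We give each vertex \(v\) a set \(T_v\) of at most three points, and
  a set \(S_v\supseteq T_v\) made of an arc and at most one more
  point.
  \begin{itemize}
  \item For a token, both sets consist of its point.
  \item For \(c_i\), both sets consist of the last point of \(A_i\) and
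    the first point of \(A_{i+1}\).
  \item In \(A_i\), let \(a_i=m+2\) if there is a token at
    \(-\frac12\).  Otherwise there is a token at \(m+\frac32\), and we
    let \(a_i=-1\).  Let \(T_{q_i}\) consist of \(a_i\) and the two
    tokens, and let \(S_{q_i}=[-1,m+2]\).
  \item Let \(T_{p_i}=\{-2,a_i,m+3\}\).  To get \(S_{p_i}\), add the
    interval from \(a_i\) to the nearer end of \(A_i\).
  \item A vertex \(v\) of a rail is adjacent to at most one token.  If
    there is none, both sets are the spine of the rail.  Otherwise,
    \(T_v\) is the spine together with the token, and \(S_v\) also
    contains the interval from the token to the nearest point of the
    spine in the same window.
  \end{itemize}

  \textsc{Fact 2:} \emph{If \(u\) and \(v\) are adjacent, then
    \(\conv T_u\) meets \(\conv T_v\).}
  \medskip

  The two sets have a point in common for the edges of the cycle, for
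  \(p_iq_i\), for every edge at a token, for the edges from \(q_i\) to a
  short ladder, and for the edges inside a rail.  Both \(T_{p_i}\) and
  \(T_{q_i}\) contain a point \(\le-\frac12\) and a point
  \(\ge m+\frac32\), and the chord between these crosses the chord
  spanned by the spine of any long rail with window \(i\).  Lastly,
  crossing ladders have crossing gaps with ends at distinct integer
  positions, so any spine of one alternates with any spine of the
  other.

  \medskip
  \textsc{Fact 3:} \emph{If \(u\ne v\) are not adjacent, then
    \(\conv S_u\) misses \(\conv S_v\).}
  \medskip

  The arc from the last point of \(A_i\) to the first point of
  \(A_{i+1}\) contains \(S_{c_i}\), and the only other sets it meets
  are \(S_{p_i}\) and \(S_{p_{i+1}}\).  So assume that neither vertex
  is a \(c_i\).  Each of them then has one or two windows, and its set
  lies in the corresponding arcs.  If they have no window in common,
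  their windows do not alternate, since otherwise they would belong to
  crossing ladders.  Hence their sets lie in disjoint arcs.

  If they share a window \(i\), there are three cases.  First, they may
  be in opposite rails of one ladder; then they are separated by its
  gap.  Second, one may be \(p_i\) and the other a token or a vertex of
  a short ladder; then the set of the latter lies in
  \([-\frac12,m+\frac32]\), which \(S_{p_i}\) misses.  Third, \(u\) may
  be a token, and \(v\) the other token or a vertex of a rail.  The
  tokens are distinct points and lie in no spine, so it suffices to
  check that the interval joining a spine to a token never contains the
  other token.  In a variable window this holds because the spines lie
  between the tokens.  In a gate window it follows from Fact 1: use the
  second assertion for \(e_0\), and the third for \(e_1,\dots,e_4\).

  Since \(T_v\subseteq S_v\), Facts 2 and 3 show that both \((T_v)\)
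  and \((S_v)\) are models.  This proves (\textit{ii}).

  \medskip
  That (\textit{ii}) implies (\textit{iii}) is trivial.

  \medskip
  (\textit{iii}) implies (\textit{i}): Let \((S_v)\) now be any model.
  Let \(I_i\) consist of \(p_i,q_i,t_i,\bar t_i\) and the vertices of
  the short ladder at \(i\), if there is one.  This set is connected.

  \medskip
  \textsc{Fact 4:} \emph{After reflecting the model if necessary, there
    are disjoint arcs \(A_i\supseteq S_{I_i}\) that occur clockwise in
    the order \(A_1,\dots,A_N\).}
  \medskip

  The other sets \(I_j\), together with the vertices \(c_j\) for
  \(j\ne i-1,i\), form a connected set with no edge to \(I_i\).  So
  Lemmas \ref{separate} and \ref{disjoint} give disjoint arcs
  \(A_i\supseteq S_{I_i}\).  Next apply Lemma \ref{separate} to
  \(I_i\cup\{c_i\}\cup I_{i+1}\) and to the union of the remaining
  sets \(I_j\) with the vertices \(c_j\) for \(j\ne i-1,i,i+1\).  It
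  shows that \(A_i\) and \(A_{i+1}\) are neighbors in the cyclic order
  of the arcs.  As this holds for every \(i\), Fact 4 follows.

  Choose a point of \(S_t\) for each token \(t\).  For any ladder
  \(e\), let \(U_e^\pm\) consist of the rail \(e^\pm\) and the tokens
  tied to it.  These two sets are disjoint and connected, with no edge
  between them, so \(S_{U_e^+}\) and \(S_{U_e^-}\) lie in disjoint
  arcs.  For each long ladder, choose a chord \(\gamma_e\) that
  strictly separates them.  Each end can be chosen freely in an open
  interval, so we may take all ends distinct from each other and from
  the token points.

  \medskip
  \textsc{Fact 5:} \emph{These choices form a layout in which every
    long ladder is straight, and crossing long ladders have crossing
    gaps.}
  \medskip

  Let \(i\) be a window of the long ladder \(e\).  Every vertex of
  \(e\) is adjacent to \(p_i\), so its set meets \(A_i\).  Thus \(A_i\)
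  has points on both sides of \(\gamma_e\), and an end of \(\gamma_e\)
  is interior to \(A_i\).  The other end is in the other window of
  \(e\), for the same reason.  If \(i\) is a variable window, its tokens
  are on opposite sides of \(\gamma_e\), so the end lies between them.
  Straightness holds by the choice of \(\gamma_e\).  Finally, if
  \(\gamma_e\) and \(\gamma_f\) do not cross, then some side of one is
  disjoint from some side of the other.  The rails on those sides have
  no edge between them, so \(e\) and \(f\) do not cross.

  \medskip
  \textsc{Fact 6:} \emph{At each gate window \(g\) we have
    \(\alpha_1\le\alpha_2\) and \(\alpha_3\le\alpha_4\), with equality
    in at least one of them.}
  \medskip

  The gaps of \(e_1\) and \(e_2\) cross, and their other ends are in
  \(A_{g+1}\) and \(A_{g+2}\), respectively.  Hence \(s_1\) is before
  \(s_2\).  Since \(\alpha_1\) and \(\alpha_2\) both refer to the token
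  \(t_g\), we get \(\alpha_1\le\alpha_2\).  In the same way, \(s_3\) is
  before \(s_4\) and \(\alpha_3\le\alpha_4\).

  Now consider the short ladder.  Fix a point \(\omega\) of \(C\)
  outside \(A_g\).  Of the two disjoint arcs containing
  \(S_{U_{e_0}^+}\) and \(S_{U_{e_0}^-}\), at least one misses
  \(\omega\).  Call it \(D\), and let \(v\) be the vertex of \(e_0\)
  with \(S_v\subseteq D\).  Both \(D\) and \(A_g\) are intervals of the
  line \(C\setminus\{\omega\}\).  For \(1\le k\le4\), the vertex \(v\)
  is adjacent to both rails of \(e_k\), so \(S_v\) has points strictly
  on both sides of \(\gamma_{e_k}\).  As \(S_v\subseteq A_g\), it has
  points before and after \(s_k\), and therefore \(s_k\in D\).  The
  token tied to the other rail of \(e_0\) lies in \(A_g\setminus D\).
  So it is before all of \(s_1,\dots,s_4\), or after all of them.  If
  that token is \(t_g\), then \(\alpha_1=\alpha_2\); if it is
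  \(\bar t_g\), then \(\alpha_3=\alpha_4\).  This proves Fact 6.

  By Fact 5 and Lemma \ref{straight}, the layout gives each variable a
  value, and \eqref{eq:alpha} holds at every gate.  Fact 6 then says
  that \(x+z\le1\) and \(y+z\le1\), with at least one equality.  If
  \(z=1\), this forces \(x=y=0\).  If \(z=0\), it forces \(x=1\) or
  \(y=1\).  In both cases \(z=\nor(x,y)\), so \(\Phi\) has a solution.
\end{proof}

\section{Finding models is hard}
\label{sec:hard}

\begin{proof}[Proof of Theorem \ref{main}]
  Rewrite the circuit using only \(\nor\) gates, which multiplies its
  size by at most a constant.  Take a variable for each input and each
  gate, and an equation for each gate.  If \(o\) is the output, add the
  equation \(w=\nor(w,o)\) with a new variable \(w\); it can be
  satisfied if and only if \(o=1\).  The resulting system \(\Phi\) has
  a solution if and only if the circuit is satisfiable.  Now apply
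  Theorem \ref{equiv} to \(G=G(\Phi)\).
\end{proof}

Together with Lemma \ref{degenerate}, this gives at once:

\begin{cor}\label{sandwich}
  Every class of polygon-circle graphs that contains
  \(\CC(1,1)\cap\CC(0,3)\) is NP-hard to recognize.
\end{cor}

We can now answer Problems \ref{pr:circle} and \ref{pr:ab}.

\begin{teo}\label{dichotomy}
  The problem of recognizing \(\CC(a,b)\) is:
  \begin{itemize}
  \item[a)] solvable in polynomial time, if \(2a+b\le2\);
  \item[b)] NP-complete, if \(2a+b\ge3\).
  \end{itemize}
  In particular, recognizing circle trapezoid graphs is NP-complete.
\end{teo}
\begin{proof}
  The classes in (a) are the disjoint unions of cliques, the circle
  graphs \cite{Sp94} and the circular-arc graphs \cite{Tu}.  In case
  (b), the class contains \(\CC(0,3)\) if \(a=0\), and \(\CC(1,1)\)
  otherwise, so Corollary \ref{sandwich} applies.  Two hulls are
  disjoint exactly when the two sets lie in disjoint arcs.  Hence the
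  cyclic order of all points and ends of arcs, with coincidences
  recorded, is a certificate that can be checked in polynomial time.
\end{proof}

The number of vertices of \(G\) is linear in the size of the circuit.
Under the Exponential Time Hypothesis, a 3-CNF formula with \(m\)
clauses cannot be tested for satisfiability in time \(2^{o(m)}\)
\cite{IPZ}.  So, under that hypothesis, no class in Corollary
\ref{sandwich} can be recognized in time \(2^{o(n)}\) on graphs with
\(n\) vertices.

One might hope that the difficulty disappears for graphs that are
known to have some model.  It does not.  A graph is \emph{split} if its
vertices can be partitioned into a clique and an independent set.
Split graphs are chordal, and so they are all polygon-circle graphs
(see \cite{KK}).

\begin{pro}\label{split}
  For each fixed \(k\ge2\), it is NP-complete to decide whether a
  split graph is in \(\CC(k,0)\).
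\end{pro}
\begin{proof}
  Goldberg, Golumbic, Kaplan and Shamir \cite{GGKS} proved that the
  following problem is NP-complete for each fixed \(k\ge2\):
  \begin{quote}
    \emph{given a family \(\FF\) of subsets of a finite set \(X\), is
      there a linear order of \(X\) in which each member of \(\FF\) is
      a union of at most \(k\) intervals?}
  \end{quote}
  We may assume that \(|X|\ge2\) and \(\emptyset,X\notin\FF\).  Let
  \(X'=X\cup\{\infty\}\), and let \(\FF'\) consist of \(\FF\) and all
  one-element subsets of \(X'\).  No two members of \(\FF'\) cover
  \(X'\).  Form the split graph with independent set \(X'\) and clique
  \(\{v_F\mid F\in\FF'\}\), in which \(v_F\) is adjacent to \(x\) if and
  only if \(x\notin F\).

  Suppose the required order exists.  Represent the elements of \(X\)
  by points of \(C\) in that order, followed by \(\infty\).  Each
  \(X'\setminus F\) is a union of at most \(k\) cyclic intervals, and we
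  represent \(v_F\) by the arcs they span.  The sets of any two clique
  vertices share a point, so this is a model with at most \(k\) arcs
  per vertex.

  Conversely, take such a model.  For \(x\in X'\), the set
  \(\{v_{\{x\}}\}\cup(X'\setminus\{x\})\) is connected and has no edge
  to \(x\).  By Lemmas \ref{separate} and \ref{disjoint}, there are
  disjoint arcs \(A_x\supseteq S_x\), and they order \(X'\) cyclically.
  Let \(F\in\FF\), and let \(D\) be one of the arcs of \(v_F\).  The
  elements \(x\) for which \(A_x\) meets \(D\) are cyclically
  consecutive.  All but the first and the last have
  \(A_x\subseteq D\), and so are adjacent to \(v_F\).  Hence the
  neighbors of \(v_F\) among them form a cyclic interval, possibly
  empty.  Every neighbor of \(v_F\) in \(X'\) arises in this way from
  some \(D\).  So \(X'\setminus F\) is a union of at most \(k\) cyclic
  intervals, and then so is \(F\).  Since \(\infty\notin F\), cutting
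  the cyclic order at \(\infty\) gives the required order of \(X\).
\end{proof}

\section{Trapezoids on a cylinder}
\label{sec:cylinder}

We turn to Problem \ref{pr:circular}.  It is convenient to regard the
ring between two concentric circles as a cylinder, and it costs
nothing to allow any number \(\ell\ge2\) of circles.

Choose an interval \([l_h,r_h]\) on the line \(\R\times\{h\}\), for
\(h=1,\dots,\ell\).  Join consecutive left ends by segments, and
likewise the right ends.  The closed region of
\(\R\times[1,\ell]\) between the two polygonal lines is a
\emph{band}.  For bands \(Q,Q'\), write \(Q<Q'\) if \(r_h<l'_h\) for
every \(h\).  This relation is transitive, and two bands are disjoint
if and only if \(Q<Q'\) or \(Q'<Q\).  We write \(Q+k\) for the
horizontal translate of \(Q\) by \(k\).

A graph is \emph{representable on \(\ell\) circles} if it is the
intersection graph of the images of some bands in the cylinder
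\((\R/\Z)\times[1,\ell]\).  The case \(\ell=2\) gives the circular
trapezoid graphs.  One may prefer to limit how far a side can wind
around the cylinder.  This makes no difference below, because the
representations we construct have sides as close to vertical as
desired.

The \emph{dimension} of a finite partially ordered set \(P\) is the
least number of linear orders whose intersection is \(P\), or,
equivalently, the least \(d\) such that \(P\) embeds in \(\R^d\) with
the componentwise order.  Let \(H(P)\) be the graph formed by two
cliques
\[
  A=\{a_*\}\cup\{a_x\mid x\in P\},\qquad
  B=\{b_*\}\cup\{b_x\mid x\in P\},
\]
together with the edges \(a_xb_y\) for all \(x,y\in P\) such that
\(x\not\le y\).  For a single circle, the relation between
circular-arc graphs covered by two cliques and orders of dimension two
is classical \cite{TM,Sp88}.  The next result carries that idea over to
several circles.

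\begin{pro}\label{dim}
  The graph \(H(P)\) is representable on \(\ell\) circles if and only
  if \(P\) has dimension at most \(2\ell\).
\end{pro}
\begin{proof}
  Suppose that \(P\) has \(n\) elements and is the intersection of
  \(2\ell\) linear orders.  Take \(\delta>0\) with
  \((2n+1)\delta<\frac14\), and let \(f_i(x)\) be \(2\delta\) times the
  position of \(x\), from \(1\) to \(n\), in the \(i\)th order.  At
  height \(h\), use the intervals
  \begin{align*}
    a_x&:\ \bigl[-\tfrac14-f_{2h-1}(x),\ \tfrac14+f_{2h}(x)\bigr],\\
    b_y&:\ \bigl[\tfrac14+f_{2h}(y)+\delta,\
            \tfrac34-f_{2h-1}(y)-\delta\bigr].
  \end{align*}
  For \(a_*\), use the first formula with all \(f_i\) replaced by \(0\).
  For \(b_*\), use the second with all \(f_i\) replaced by
  \(2n\delta\).  The bands of \(A\) contain the vertical segment over
  \(0\), and those of \(B\) the one over \(\frac12\).  The images of the
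  bands \(Q\) of \(a_x\) and \(Q'\) of \(b_y\) are disjoint if and only
  if \(Q<Q'<Q+1\).  This means that \(f_i(x)<f_i(y)+\delta\) for all
  \(i\), that is, \(x\le y\).  By the same test, \(a_*\) has no neighbor
  in \(B\) and \(b_*\) has none in \(A\).  So we have represented
  \(H(P)\).

  Conversely, take any representation, and fix a band \(Q(a_*)\) for
  \(a_*\).  The other bands may be translated by integers.  For each
  \(a\in A\), choose \(Q(a)\) so that it meets \(Q(a_*)\).  A band for
  \(b\in B\) misses all the bands \(Q(a_*)+k\), \(k\in\Z\), which are to
  its left for small \(k\) and to its right for large \(k\).  So we can
  choose \(Q(b)\) with \(Q(a_*)<Q(b)<Q(a_*)+1\).

  We claim that \(a\in A\) and \(b\in B\) are nonadjacent if and only if
  \begin{equation}\label{eq:between}
    Q(a)<Q(b)<Q(a)+1.
  \end{equation}
  The condition is clearly sufficient.  If \(a\) and \(b\) are
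  nonadjacent, then \(Q(b)\) is comparable with both \(Q(a)\) and
  \(Q(a)+1\).  Now \(Q(b)<Q(a)\) would give \(Q(a_*)<Q(a)\), while
  \(Q(a)+1<Q(b)\) would give \(Q(a)<Q(a_*)\).  Both contradict the
  choice of \(Q(a)\), and the claim follows.

  Condition \eqref{eq:between} consists of two inequalities for each
  height.  So there are functions \(u_i,v_i\colon P\to\R\),
  \(1\le i\le2\ell\), such that \(x\le y\) if and only if
  \(u_i(x)<v_i(y)\) for all \(i\).  Put
  \(f_i(y)=\max_{x\le y}u_i(x)\), and note that \(f_i(y)<v_i(y)\).  If
  \(x\le y\), then \(f_i(x)\le f_i(y)\) for all \(i\).  If
  \(x\not\le y\), then for some \(i\) we have
  \(f_i(x)\ge u_i(x)\ge v_i(y)>f_i(y)\).  Hence
  \((f_1,\dots,f_{2\ell})\) embeds \(P\) in \(\R^{2\ell}\).
\end{proof}

\begin{teo}\label{circular}
  For each fixed \(\ell\ge2\), it is NP-complete to decide whether a
  graph is representable on \(\ell\) circles, even if the graph is
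  covered by two cliques.  In particular, recognizing circular
  trapezoid graphs is NP-complete.
\end{teo}
\begin{proof}
  Yannakakis \cite{Ya} proved that, for each fixed \(d\ge3\), it is
  NP-complete to decide whether a partially ordered set has dimension
  at most \(d\).  Hardness follows from Proposition \ref{dim}, with
  \(d=2\ell\).

  For membership in NP, write each of the \(2\ell n\) ends of the
  intervals of an \(n\)-vertex representation as an integer plus a
  fractional part, and guess the order of the fractional parts, with
  ties.  Vertices with bands \(Q,Q'\) are nonadjacent if and only if
  \(Q+k<Q'<Q+k+1\) for some integer \(k\).  They are adjacent if and
  only if, for some integer \(k\), each of \(Q+k<Q'\) and \(Q'<Q+k\)
  fails at some height; guess these two heights for every edge.  What
  remains is a system of polynomially many linear inequalities, with
  bounded coefficients, in the integer parts and the integers \(k\).
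  Solvability of such a system in integers is in NP \cite{Pa}.
\end{proof}

Our results are strongest for the disk, where Theorem \ref{main} covers
a whole range of classes, but that range ends where Pergel's begins.
We do not know whether it is NP-hard to distinguish circle trapezoid
graphs from graphs that are not interval filament graphs, or not
outer-string graphs.  The proof of Theorem \ref{equiv} does not extend
to them: Facts 5 and 6 use convexity to conclude that a figure reaching
across a gap has a point of \(C\) on the far side.

\end{document}
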